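\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Floc}{\mathcal{F}^{\bullet}_{\mathrm{loc}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rad}{(\mathsf{Rad})}
\newcommand{\SL}{(\mathsf{SL})}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\inter}{int}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Varadhan Asymptotics under the\\
Rademacher and Sobolev-to-Lipschitz Properties}
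\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dello Schiavo and Suzuki proved the integral Varadhan asymptotics on
quasi-regular strongly local Dirichlet spaces, for distances with the Rademacher
and Sobolev-to-Lipschitz properties. We give a short proof that does not rely on
the theorem of Hino--Ram\'irez and Ariyoshi--Hino. The lower bound comes from a
single energy estimate for the logarithm of the resolvent.

The same tools give the Rademacher property of intrinsic distances, without any
separability assumption, and their length property.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{Introduction}

Let $(T_t)$ be a symmetric diffusion semigroup on $L^2(X,m)$, and set
$P_t(A,B):=\int_B T_t\one_A\dd m$. The integral form of Varadhan's
formula~\cite{Var67} reads
\begin{equation}\label{eq:V}
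\lim_{t\downarrow0}\bigl(-2t\log P_t(A,B)\bigr)=d(A,B)^2 .
\end{equation}
After work of Ram\'irez~\cite{Ram01}, it was established for all strongly local
Dirichlet forms by Hino--Ram\'irez~\cite{HR03} and Ariyoshi--Hino~\cite{AH05},
with a set distance defined in terms of the form. Dello Schiavo and
Suzuki~\cite[Thm.~1.3]{DSS} showed that this set distance is induced by a given
distance $d$ on $X$, after deletion of null sets, provided that the $1$-Lipschitz
functions are the functions of energy density at most one.

The known proof of their theorem has two parts. In~\cite{DSS}, maximal functions
are constructed by a weak closure lemma and compared with point-to-set distances.
The asymptotics itself is then taken from~\cite{AH05}. Its difficult half is the
lower bound on $P_t$. For this, \cite{HR03,AH05} study time averages of smooth
truncations of $-t\log T_t\one_A$, and must afterwards remove both the truncation
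and the average; see~\cite[\S1]{HM} for an outline.

In this paper we prove both parts directly. We replace the semigroup by the
resolvent $u_k$ of $\one_A$ at the parameter $k^2/2$. One test function shows
that every weak limit of $-k^{-1}\log(u_k+e^{-bk})$ has energy density at most
one. There is no time derivative to control, and the constant is sharp at once.
If $P_t(A,B)$ were too small along a sequence of times, such a limit would
separate $A$ from $B$ by more than their distance. To identify that distance, we
delete from $A$ the null set that makes $d(\cdot,A)$ as large as possible. The
maximal function is then the resulting point-to-set distance, and no separate
construction is needed.

The main result is Theorem~\ref{t:V}, whose proof consists of \S\ref{s:aux} and
\S\ref{s:V}. It uses only the basic calculus of Dirichlet forms and measure
theory listed in \S\ref{ss:facts}. In \S\ref{s:Rad} we deduce from the same
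lemmas the other two principal results of~\cite{DSS}. We number the three
theorems as they are numbered there.

\subsection{Main Results}

Throughout, $(X,\tau)$ is a Hausdorff Luzin space, $m$ is a $\sigma$-finite Borel
measure of full support, and $\Sigma$ is a $\sigma$-algebra between the Borel
$\sigma$-algebra and its $m$-completion. We fix a quasi-regular Dirichlet form
$(\E,\F)$ on $L^2(m)$ which is strongly local (no jumps and no killing), with
semigroup $T_t=e^{-tH}$. Energy measures are normalized by
$\E(f)=\frac12\Gamma(f)(X)$.

An \emph{exhaustion} is a sequence $(G_n)$ of quasi-open sets increasing to $X$
up to polar sets. The \emph{broad local domain} $\Floc$ consists of the $f$ for
which there are an exhaustion $(G_n)$ and $f_n\in\F$ with $f=f_n$ a.e.\ on $G_n$.
A $\sigma$-finite Borel measure $\mu$ charging no polar set is \emph{moderate} if
it admits \emph{cut-offs}: an exhaustion $(G_n)$ and functions $e_n\in\F$ with
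\[
0\le e_n\le1,\qquad e_n=1\ \text{on } G_n,\qquad \int e_n^2\dd\mu<\infty .
\]
The measure $m$ is moderate because $1\in\Floc$. From now on $\mu$ is moderate,
and we put
\[
\LL^\mu:=\{f\in\Floc:\Gamma(f)\le\mu\},\qquad
d_\mu(x,y):=\sup\{f(x)-f(y): f\in\LL^\mu_b\ \text{continuous}\},
\]
where the subscript $b$ denotes bounded elements. For an extended pseudo-distance
$d\colon X^2\to[0,\infty]$ we consider the following properties.
\begin{itemize}[leftmargin=4em]
\item[$\Rad$] Each bounded $\Sigma$-measurable $1$-Lipschitz function belongs to
$\LL^\mu_b$.
\item[$\SL$] Each element of $\LL^\mu_b$ agrees a.e.\ with a $1$-Lipschitz
function.
\end{itemize}

\medskip\noindent\emph{On the Rademacher property.}\quad
Part~(a) below is proved in~\cite{DSS} for separable $d_\mu$, extending
Kuwae~\cite{Kuw96}. Part~(b) is proved there with the hypothesis imposed on all
measurable sets, extending the strongly local case of
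Frank--Lenz--Wingert~\cite{FLW14}.

\begin{theorem}\label{t:R}
Assume that either
\begin{enumerate}[(a)]
\item $d=d_\mu$, or
\item $d(\cdot,K)\wedge r\in\LL^\mu_b$ for all compact $K$ and all $r>0$.
\end{enumerate}
Then $\Rad$ holds. More generally, $\LL^\mu$ contains every $m$-measurable
$1$-Lipschitz function that is essentially bounded on each member of some
exhaustion.
\end{theorem}

The next statement goes back to Stollmann~\cite{Sto10} for regular forms.

\begin{theorem}\label{t:L}
If $d_\mu$ induces $\tau$ and every point has a $d_\mu$-complete neighborhood,
then $(X,d_\mu)$ is a length space.
\end{theorem}

\medskip\noindent\emph{On the Varadhan short-time asymptotics.}\quad
The \emph{maximal function} of $A\in\Sigma$ is the function $\bar d_{\mu,A}$ such
that, for each $r>0$, $\bar d_{\mu,A}\wedge r$ is the a.e.\ largest
$f\in\LL^\mu_b$ with $|f|\le r$ and $f=0$ a.e.\ on $A$. A \emph{core} of $A$ is a
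$\sigma$-compact set $C\subset A$ with $m(A\setminus C)=0$. We call $d$
\emph{admissible} if it is a supremum of continuous pseudo-distances.

\begin{theorem}\label{t:V}
Assume $\Rad$ and $\SL$, and that $d(\cdot,K)$ is $\Sigma$-measurable for every
compact $K$.
\begin{enumerate}[(i)]
\item Every $A\in\Sigma$ has a core $\tilde A$ with
$\bar d_{\mu,A}=d(\cdot,\tilde A)$ a.e.
\item If $\mu=m$ and $0<m(A_i)<\infty$ for $i=1,2$, these cores can be chosen so
that
\[
\lim_{t\downarrow0}\bigl(-2t\log P_t(A_1,A_2)\bigr)
=\Bigl(\essinf_{A_2}d(\cdot,\tilde A_1)\Bigr)^2=d(\tilde A_1,\tilde A_2)^2 .
\]
\item If $d$ is admissible, the measurability assumption is automatic, and the
cores can be chosen so that {\rm(i)} and {\rm(ii)} hold also with $d_\mu$ in
place of $d$.
\item If $d$ is continuous and $m(A\setminus\inter A)=0$, then $\tilde A$ may be
replaced by any set between $\inter A$ and its closure. In case~{\rm(iii)}, the
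same holds for $d_\mu$ if $d_\mu$ is continuous.
\end{enumerate}
\end{theorem}

By Theorem~\ref{t:R}, the only assumption left when $d=d_\mu$ is $\SL$. Since
$\Sigma$ may be the completed $\sigma$-algebra and cores are Borel sets, this
covers the detailed versions in~\cite[Thms.~4.21, 4.23, Cors.~4.22, 4.26]{DSS}.
The finiteness of $m(A_i)$ is assumed in~\cite[Thm.~4.25]{DSS} and left implicit
in~\cite[Thm.~1.3, Cor.~4.26]{DSS}. It cannot be omitted; see
Remark~\ref{r:finite}.

\medskip\noindent\emph{Notation.}\quad
``A.e.'' and $\|\cdot\|_2$ refer to $m$, and ``q.e.'' means outside a polar set.
Elements of $\Floc$ are taken in their quasi-continuous versions when integrated
against other measures. We set $d(\cdot,\varnothing):=\infty$, and fix a
probability measure $\nu$ equivalent to $m$.

\section{Auxiliary results}\label{s:aux}

\subsection{Luzin spaces and Dirichlet spaces}\label{ss:facts}

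We use the following standard facts. For (F1) see~\cite[Ch.~II]{Sch73}. For
(F2)--(F4) see~\cite[\S\S3.2, 4.6]{FOT11}, \cite[Chs.~III--V]{MR92}
and~\cite[\S\S3--5]{Kuw98}.

\begin{enumerate}[(F1)]
\item All subspaces of $X$ and of $X^2$ are separable and Lindel\"of. Finite
Borel measures on $X$ are inner regular by compact sets and outer regular by open
sets. In particular, every $m$-measurable set has a core.

\item The energy measures $\Gamma(f,g)$, $f,g\in\F$, are symmetric and bilinear,
charge no polar set, satisfy the Cauchy--Schwarz inequality, and have total mass
$2\E(f,g)$. For $f,g,h\in\F_b$ and $\Phi\in C^1(\R)$ with $\Phi(0)=0$,
\[
\Gamma(fg,h)=f\,\Gamma(g,h)+g\,\Gamma(f,h),\qquad
\Gamma(\Phi(f),h)=\Phi'(f)\,\Gamma(f,h).
\]

\item (Locality.) If $f$ is a.e.\ constant on a quasi-open set, then
$\Gamma(f,h)$ vanishes there. This defines $\Gamma(f)$ for $f\in\Floc$. The space
$\Floc$ is an algebra and a lattice containing the constants. On it
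$\Gamma(\Phi(f))=\Phi'(f)^2\Gamma(f)$ for $\Phi\in C^1(\R)$, and
$\Gamma(f\wedge g)=\one_{\{f\le g\}}\Gamma(f)+\one_{\{f>g\}}\Gamma(g)$.

\item Countably many nests have a common refinement by a nest of compact sets.
For each open $U$ there are $\phi_i\in\F$ with $0\le\phi_i\uparrow\one_U$ q.e.
\end{enumerate}

We also use weak compactness in Hilbert spaces, in two ways. If a sequence is
bounded in $\F$ and converges weakly in $L^2(m)$, then its limit lies in $\F$ and
the convergence is weak in $\F$. A bounded sequence in $L^\infty(m)$ has a
subsequence converging weakly in $L^2(\nu)$, hence weakly* in $L^\infty(m)$.

\subsection{Broad local spaces}

The first lemma is a variant of~\cite[Lem.~3.8]{AH05}.

\begin{lemma}\label{l:prod}
Let $f\in\Floc$ with $|f|\le r$, and let $0\le e\in\F_b$ with
$\int e^2\dd\Gamma(f)<\infty$. Then $ef\in\F$ and
\begin{equation}\label{eq:prod}
\E(ef)\le\int e^2\dd\Gamma(f)+2r^2\E(e).
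\end{equation}
\end{lemma}

\begin{proof}
Let $f=f_n$ on an exhaustion $(G_n)$, with $f_n\in\F$ and $|f_n|\le r$. If
$h\in\F_b$ and $hf\in\F$, then (F2) and (F3) give
$\Gamma(hf)\le2h^2\Gamma(f)+2r^2\Gamma(h)$ on each $G_n$. So \eqref{eq:prod}
holds for every such $h$, and it remains to show that $ef\in\F$.

By (F4) there is a compact nest $(K_j)$ such that the sets $G_n\cap K_j$ form an
increasing, relatively open cover of $K_j$. Thus $K_j\subset G_{n(j)}$ for some
$n(j)$. Choose $g_j\in\F$ vanishing off $K_j$ with $g_j\to e$ in $\F$, and put
$h_j:=g_j^+\wedge e$. Then $(h_j)$ is bounded in $\F$, $0\le h_j\le e$, and
$h_jf=h_jf_{n(j)}\in\F$. By \eqref{eq:prod} for $h_j$, the sequence $(h_jf)$ is
bounded in $\F$. It converges to $ef$ in $L^2(m)$, so $ef\in\F$.
\end{proof}

\begin{lemma}\label{l:lsc}
Let $(G_n,e_n)$ be cut-offs for $\mu$. Suppose that $f_j\in\Floc$ are uniformly
bounded, that $f_j\to f$ weakly* in $L^\infty(m)$, and that
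$\sup_j\int e_n^2\dd\Gamma(f_j)<\infty$ for each $n$. Then $f\in\Floc$ and
\[
\int h\dd\Gamma(f)\le\liminf_j\int h\dd\Gamma(f_j)
\qquad\text{for all bounded Borel } h\ge0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:prod}, $(e_nf_j)_j$ is bounded in $\F$. Hence $e_nf\in\F$ and
$e_nf_j\to e_nf$ weakly in $\F$. In particular $f\in\Floc$. The quadratic form
$Q(g):=\int_{G_n}h\dd\Gamma(g)$ is non-negative and continuous on $\F$, hence
weakly lower semicontinuous. By locality,
\[
\int_{G_n}h\dd\Gamma(f)=Q(e_nf)\le\liminf_jQ(e_nf_j)
\le\liminf_j\int h\dd\Gamma(f_j).
\]
Let $n\to\infty$.
\end{proof}

\subsection{Intrinsic distances}

\begin{lemma}\label{l:count}
There are continuous $f_j\in\LL^\mu_b$, $j\in\mathbb N$, such that
$d_\mu(x,y)=\sup_j|f_j(x)-f_j(y)|$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
For rational $q\geq0$, the set $\{d_\mu>q\}\subset X^2$ is the union of the open
sets $\{(x,y):|f(x)-f(y)|>q\}$ over all continuous $f\in\LL^\mu_b$. By (F1),
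countably many $f$ suffice for each~$q$.
\end{proof}

\section{The Rademacher property}\label{s:Rad}

\subsection{Sufficient conditions}

\begin{corollary}\label{c:closed}
\begin{enumerate}[(i)]
\item $\LL^\mu_b$ is stable under change of sign, addition of constants, and
suprema and infima of uniformly bounded countable families.
\item If, on each member $V_n$ of an exhaustion, $f$ agrees a.e.\ with a scalar
multiple $f_n$ of an element of $\LL^\mu_b$, then $f\in\Floc$.
\end{enumerate}
\end{corollary}

\begin{proof}
For finite families, (i) follows from (F3). To pass to the limit, use
Lemma~\ref{l:lsc} with $h$ an indicator function. For (ii), Lemma~\ref{l:prod}
gives $e_nf_n\in\F$, and $f=e_nf_n$ on $G_n\cap V_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:R}]
Assume (b), and let $f$ be $m$-measurable and $1$-Lipschitz with $0\le f\le r$.
For each rational $q\ge0$, write a core of $\{f\le q\}$ as a countable union of
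compact sets $K_{q,i}$. By Corollary~\ref{c:closed}(i),
\[
g:=\inf_{q,i}\bigl(q+d(\cdot,K_{q,i})\bigr)\wedge r\ \in\LL^\mu_b .
\]
The Lipschitz bound gives $f\le g$. Almost every $x$ lies in $\bigcup_iK_{q,i}$
for all rational $q\ge f(x)$, so $g\le f$ a.e. Hence $f\in\LL^\mu_b$. Adding
constants, we get all bounded $f$. For the last assertion of the theorem, apply
Corollary~\ref{c:closed}(ii) and locality to the truncations of $f$.

It remains to show that (a) implies (b). With $f_j$ as in Lemma~\ref{l:count},
set $d_n(x,y):=\max_{j\le n}|f_j(x)-f_j(y)|$. Let $K$ be compact and non-empty,
and let $D\subset K$ be countable and dense. We claim that
\begin{equation}\label{eq:minimax}
d_\mu(\cdot,K)=\sup_n\inf_{y\in D}d_n(\cdot,y).
\end{equation}
Since $d_n$ is continuous, the infimum equals $\min_{y\in K}d_n(\cdot,y)$, and
``$\ge$'' follows. If the right-hand side equals $c<\infty$ at $x$, the compact
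sets $\{y\in K:d_n(x,y)\le c\}$ are non-empty and decreasing. Any point $y$ of
their intersection satisfies $d_\mu(x,y)\le c$. This proves \eqref{eq:minimax},
and Corollary~\ref{c:closed}(i) yields $d_\mu(\cdot,K)\wedge r\in\LL^\mu_b$.
\end{proof}

\begin{remark}
Recovering a Lipschitz function from the distances to its level sets is the
method of~\cite[Thm.~4.9]{FLW14} and~\cite{DSS}. Approximation of an extended
distance by continuous ones is the viewpoint of~\cite{AES16}. Separability of
$d_\mu$ becomes unnecessary because only compact sets are used.
\end{remark}

\subsection{The length property}

We follow Stollmann's local-to-global principle~\cite{Sto10} and Sturm's midpoint
argument~\cite{Stu95}.

\begin{proof}[Proof of Theorem~\ref{t:L}]
Write $d=d_\mu$. Recall that an $L$-Lipschitz function on $V\subset X$ with
$|f|\le r$ has the bounded $L$-Lipschitz extension
$r\wedge\inf_{y\in V}(f(y)+Ld(\cdot,y))$.

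\emph{Step 1: a locally $1$-Lipschitz function $f$ with $|f|\le r$ is
$1$-Lipschitz.} Let $V_n$ be the interior of the set of points $x$ such that $f$
is $1$-Lipschitz on the ball $B_{1/n}(x)$. These sets increase to $X$, and $f$ is
$(1\vee2rn)$-Lipschitz on $V_n$. Extending $f|_{V_n}$, we obtain $f\in\Floc$ from
Theorem~\ref{t:R} and Corollary~\ref{c:closed}(ii). Next, cover $X$ by countably
many balls on which $f$ is $1$-Lipschitz. Extension from each ball,
Theorem~\ref{t:R} and locality give $\Gamma(f)\le\mu$. As $f$ is continuous, it
is $1$-Lipschitz by the definition of $d_\mu$.

\emph{Step 2: if $d(x,y)<2\rho<\infty$, the closed $\rho$-balls about $x$ and $y$
meet.} Otherwise $f:=(\rho-d(\cdot,x))^+-(\rho-d(\cdot,y))^+$ is locally
$1$-Lipschitz and $f(x)-f(y)=2\rho$. This contradicts Step~1.

\emph{Step 3.} Let $\ell\ge d$ be the length distance induced by $d$. Given $x$,
choose $R$ so that the closed ball $\bar B_{5R}(x)$ is complete. Let
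$y,z\in B_R(x)$ and $0<\varepsilon<1$. Iterating Step~2 with summable relative
errors, we obtain a $(1+\varepsilon)d(y,z)$-Lipschitz map on the dyadic points of
$[0,1]$ joining $y$ to $z$. It takes values in $\bar B_{5R}(x)$, so it extends to
a curve. Hence $\ell=d$ on $B_R(x)$. Consequently $\ell(x_0,\cdot)\wedge r$ is
locally $1$-Lipschitz for all $x_0$ and $r$, and Step~1 gives $\ell\le d$.
\end{proof}

\section{Varadhan short-time asymptotics}\label{s:V}

Fix sets $A,B\in\Sigma$ of finite positive measure, and put
\begin{equation}\label{eq:delta}
\delta=\delta(A,B):=\sup\Bigl\{\essinf_Bf:\ f\in\LL^m_b,\ f=0\text{ a.e.\ on }A\Bigr\}
\in[0,\infty].
\end{equation}
We first prove that $-2t\log P_t(A,B)\to\delta^2$, and then identify $\delta$.

\subsection{The upper bound}

This is the classical argument of Gaffney~\cite{Gaf59} and Davies~\cite{Dav92}.

\begin{proposition}\label{p:upper}
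$P_t(A,B)\le\sqrt{m(A)m(B)}\;e^{-\delta^2/2t}$ for every $t>0$.
\end{proposition}

\begin{proof}
Let $f\in\LL^m_b$ satisfy $f=0$ on $A$ and $f\ge a\ge0$ on $B$. For $k\ge0$ set
$\psi:=e^{kf}$ and $v_t:=T_t\one_A\in\F_b$. Then $\Gamma(\psi)\le k^2\psi^2m$ and
$\Gamma(\psi^2)\le4k^2\psi^4m$, so $\psi^2v_t\in\F$ by Lemma~\ref{l:prod}. For
$v,g\in\F_b$, the Leibniz rule gives
$\Gamma(v,g^2v)=\Gamma(gv)-v^2\Gamma(g)\ge-v^2\Gamma(g)$. By locality, this lower
bound holds also for $v=v_t$ and $g=\psi$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\|\psi v_t\|_2^2=-2\E(v_t,\psi^2v_t)
\le\int v_t^2\dd\Gamma(\psi)\le k^2\|\psi v_t\|_2^2 .
\]
It follows that
\[
P_t(A,B)\le e^{-ka}\sqrt{m(B)}\,\|\psi v_t\|_2
\le\sqrt{m(A)m(B)}\;e^{k^2t/2-ka}.
\]
Take $k=a/t$ and let $a$ tend to $\delta$.
\end{proof}

\subsection{The logarithm of the resolvent}

For $b,k>0$ set $\lambda:=k^2/2$ and
\begin{equation}\label{eq:uw}
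u_k:=\lambda(\lambda+H)^{-1}\one_A=\int_0^\infty\lambda e^{-\lambda s}\,T_s\one_A\dd s,
\qquad
w_k:=-\frac1k\log\bigl(u_k+e^{-bk}\bigr).
\end{equation}
Since $0\le u_k\le1$, we have $-k^{-1}\log2\le w_k\le b$. Moreover
$w_k-b\in\F_b$.

\begin{lemma}\label{l:res}
Fix $b>0$. If $k_j\to\infty$ and $w_{k_j}\to w$ weakly* in $L^\infty(m)$, then
$w\in\LL^m_b$ and $w=0$ a.e.\ on $A$.
\end{lemma}

\begin{proof}
Let $\phi\in\F_b$, and put $h:=\phi^2/(u_k+e^{-bk})\in\F_b$. The resolvent
equation gives
\[
2\E(u_k,h)=k^2\int(\one_A-u_k)h\dd m\ge-k^2\|\phi\|_2^2 ,
\]
while the Leibniz and chain rules give
\[
2\E(u_k,h)=-2k\int\phi\dd\Gamma(w_k,\phi)-k^2\int\phi^2\dd\Gamma(w_k).
\]
Write $a^2:=\int\phi^2\dd\Gamma(w_k)$, with $a\geq 0$. By Cauchy--Schwarz,
$a^2\le\|\phi\|_2^2+\frac2k\,a\sqrt{2\E(\phi)}$, whence
\begin{equation}\label{eq:cacc}
\Bigl(\int\phi^2\dd\Gamma(w_k)\Bigr)^{1/2}\le\|\phi\|_2+\frac2k\sqrt{2\E(\phi)} .
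\end{equation}
Let $(G_n,e_n)$ be cut-offs for $m$. By \eqref{eq:cacc}, Lemma~\ref{l:lsc}
applies. It shows that $w\in\Floc$ and that
$\int\phi^2\dd\Gamma(w)\le\int\phi^2\dd m$ for all $\phi\in\F_b$. Take
$\phi=e_n\phi_i$ with $\phi_i\uparrow\one_U$ as in (F4). Then the finite measures
$e_n^2\Gamma(w)$ and $e_n^2m$ are ordered on open sets, hence on Borel sets by
outer regularity. Letting $n\to\infty$ gives $\Gamma(w)\le m$.

Finally, $u_k\to\one_A$ in $L^2(m)$. So $w_k\to0$ in measure on $A$, and $w=0$
there.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{p:lower}
$\limsup_{t\downarrow0}\bigl(-2t\log P_t(A,B)\bigr)\le\delta^2$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a finite $c>\delta$ such that
\begin{equation}\label{eq:contra}
P_t(A,B)\le e^{-c^2/2t}
\end{equation}
along a sequence $t\downarrow0$, to which we restrict $t$. Fix
$\theta\in(\delta/c,1)$ and set
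\[
\theta':=\frac{\delta^2}{c^2\theta}<\theta,\qquad
b:=\frac c2(\theta+\theta')>c\sqrt{\theta\theta'}=\delta,\qquad k:=\frac ct .
\]
We show that $w_k\to b$ in measure on $B$.

\emph{Step 1: earlier times.} Put
\[
M_t:=|T_t\one_B-\one_B|+\int_{(1-\theta)t}^t|HT_r\one_B|\dd r,\qquad
B_t:=B\cap\{M_t\le\tfrac12\}.
\]
By the spectral theorem, $r\|HT_r\one_B\|_2\to0$ as $r\downarrow0$. Since
$\int_{(1-\theta)t}^t\mathrm dr/r$ does not depend on $t$, we get
$\|M_t\|_2\to0$, and so $m(B\setminus B_t)\to0$. For $r\in[(1-\theta)t,t]$ we
have $|T_r\one_B-\one_B|\le M_t$, hence $\one_{B_t}\le2T_r\one_B$ a.e. By
symmetry and the semigroup law,
\begin{equation}\label{eq:early}
P_s(A,B_t)\le2\int T_s\one_A\;T_{t-s}\one_B\dd m=2P_t(A,B)\le2e^{-c^2/2t},
\qquad 0<s\le\theta t .
\end{equation}

\emph{Step 2: Laplace transform.} Let $C:=2\vee\sqrt{m(A)m(B)}$. We claim that
\begin{equation}\label{eq:all}
e^{-\lambda s}P_s(A,B_t)\le Ce^{-bk}\qquad\text{for all } s>0 .
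\end{equation}
Write $s=\sigma t$, so that $\lambda s=c^2\sigma/2t$, while $bk=2bc/2t$. If
$\theta'<\sigma<\theta$, the claim follows from \eqref{eq:early}, because
\[
c^2\sigma+c^2\ge c^2(\theta'+\theta)=2bc .
\]
For all other $\sigma$ it follows from Proposition~\ref{p:upper} and
$B_t\subset B$, because
\[
c^2\sigma+\frac{\delta^2}\sigma-2bc=\frac{c^2}\sigma(\sigma-\theta)(\sigma-\theta')\ge0 .
\]
Now use \eqref{eq:all} for $\lambda s\le bk$, and $P_s(A,B_t)\le C$ for
$\lambda s>bk$. This yields
\[
\int_{B_t}u_k\dd m=\int_0^\infty\lambda e^{-\lambda s}P_s(A,B_t)\dd s
\le C(1+bk)e^{-bk}.
\]

\emph{Step 3: conclusion.} Since $e^{-kw_k}=u_k+e^{-bk}$, Markov's inequality
gives, for each $\varepsilon>0$,
\[
m\bigl(B\cap\{w_k\le b-\varepsilon\}\bigr)
\le m(B\setminus B_t)+\bigl(C(1+bk)+m(B)\bigr)e^{-\varepsilon k}\longrightarrow0 .
\]
As $w_k\le b$, it follows that $w_k\to b$ in measure on $B$. Let $w$ be the weak*
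limit of a subsequence. Then $w=b$ a.e.\ on $B$. By Lemma~\ref{l:res}, $w$ is a
competitor in \eqref{eq:delta}. Thus $\delta\ge b$, a contradiction.
\end{proof}

\begin{remark}[Comparison with~\cite{HR03,AH05}]
Propositions~\ref{p:upper} and~\ref{p:lower} together are the Ariyoshi--Hino
theorem for quasi-regular forms. Two ideas are taken from~\cite{Ram01,HR03,AH05}:
to obtain a competitor as a weak limit of logarithms, and to use the upper bound
in proving the lower one. The logarithm of the resolvent is used for smooth
operators by Varadhan~\cite{Var67}. The test function in Lemma~\ref{l:res} is
Moser's~\cite{Mos61}. Step~2 is Laplace's method as in exponential Tauberian
theorems~\cite[\S4.12]{BGT87}, and Step~1 replaces the monotonicity that those
theorems require.
\end{remark}

\subsection{Maximal functions}

Enlarging a distance between sets by deleting null sets is familiar from
measurable metrics, see Weaver~\cite{Wea00} and Hirsch~\cite{Hir03}. The use of
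$\Rad$ and $\SL$ for the two opposite inequalities is that of~\cite{DSS}.

\begin{proof}[Proof of Theorem~\ref{t:V}]
(i) Let $A\in\Sigma$ be arbitrary. For each core $C$ of $A$, the function
$d(\cdot,C)$ is $\Sigma$-measurable, being a countable infimum of distances to
compact sets. The quantity $\int\arctan d(\cdot,C)\dd\nu$ increases when $C$
decreases. Take a maximizing sequence of cores, and let $\tilde A$ be a core of
their intersection. Then $\tilde A$ is a maximizer, and so
\begin{equation}\label{eq:stable}
d(\cdot,C)=d(\cdot,\tilde A)\ \text{ a.e.}\qquad
\text{for every core } C\subset\tilde A \text{ of } A .
\end{equation}
By $\Rad$, $d(\cdot,\tilde A)\wedge r$ belongs to $\LL^\mu_b$, and it vanishes
a.e.\ on $A$. Conversely, let $f\in\LL^\mu_b$ vanish a.e.\ on $A$. Let $\hat f$
be a $1$-Lipschitz version of $f$, given by $\SL$, and let $C$ be a core of
$\tilde A\cap\{\hat f=0\}$. Then
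\[
f=\hat f\le d(\cdot,C)=d(\cdot,\tilde A)\quad\text{a.e.}
\]
Hence the maximal function exists and equals $d(\cdot,\tilde A)$.

(ii) By (i) and \eqref{eq:delta},
$\delta:=\delta(A_1,A_2)=\essinf_{A_2}d(\cdot,\tilde A_1)$.
Propositions~\ref{p:upper} and~\ref{p:lower} show that the limit exists and
equals $\delta^2$. Shrink $\tilde A_2$ to a core on which
$d(\cdot,\tilde A_1)\ge\delta$ everywhere. Then
\[
\delta\le d(\tilde A_1,\tilde A_2)\le\essinf_{A_2}d(\cdot,\tilde A_1)=\delta .
\]
By \eqref{eq:stable}, both (i) and (ii) remain valid when the cores are shrunk
further.

(iii) An admissible $d$ is lower semicontinuous on $X^2$. Hence $d(\cdot,K)$ is
lower semicontinuous for compact $K$. If $d'\le d$ is a continuous
pseudo-distance, $\Rad$ shows that $d'(x,\cdot)\wedge r$ is a competitor in the
definition of $d_\mu$. Thus $d\le d_\mu$. By $\SL$, there is a Borel set $Y$ of
full measure on which all the functions $f_j$ of Lemma~\ref{l:count} are
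$1$-Lipschitz for $d$. Therefore $d=d_\mu$ on $Y\times Y$, and it suffices to
choose the cores inside $Y$.

(iv) Choose $\tilde A\subset\inter A$. Since $m$ has full support, $\tilde A$ is
dense in $\inter A$. For a continuous distance, the distance to a set depends
only on the closure of that set.
\end{proof}

\begin{remark}[Comparison with~\cite{DSS}]
The proof of~\cite[Thm.~4.21]{DSS} passes through the identity $d=d_\mu$ on all
of $X^2$. The exceptional set in our proof of (iii) is in fact needed. On $\R^2$
with Lebesgue measure, let $\E(f)=\frac12\int|\partial_1f|^2$. Put
$d(x,y)=\infty$ if $x_2\ne y_2$, $d(x,y)=|x_1-y_1|$ if $x_2=y_2\ne0$, and
$d(x,y)=\frac12|x_1-y_1|$ if $x_2=y_2=0$. This distance is admissible and
satisfies $\Rad$ and $\SL$, but $d_m=2d$ on the horizontal axis. As (iii) shows,
the conclusions of that theorem are unaffected.
\end{remark}

\begin{remark}[Sets of infinite measure]\label{r:finite}
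For planar Brownian motion and the half-planes $A_1=\{x_1<0\}$ and
$A_2=\{x_1>1\}$, one has $P_t(A_1,A_2)=\infty$ for all $t$, so \eqref{eq:V}
fails.

Finiteness of just one measure is not enough either. On the $n$-th copy of
$[0,3]$ in $X=\mathbb N\times[0,3]$, take reflected Brownian motion with drift
$n$. Normalize its reversible measure, a multiple of $e^{2nx}\dd x$, to give
$[0,1]$ the mass $n^{-2}$. The sets $A_1=\mathbb N\times[0,1]$ and
$A_2=\mathbb N\times[2,3]$ are at distance one, and $m(A_1)<\infty$. For
$n=\lceil4/t\rceil$, the process lies in $[2,3]$ at time $t$ with probability
tending to one as $t\downarrow0$, uniformly in its starting point. Hence
$t^2/32\le P_t(A_1,A_2)\le m(A_1)$ for small $t$, and the limit in \eqref{eq:V}
is zero.
\end{remark}

\end{document}
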